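\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}{\noindent{\it Proof:}\ }{\hfill$\Box$\par\medskip}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bq}{B^{\,q\text{\rm -int}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Atkin-Lehner quotients with odd jacobian]
{The Atkin-Lehner Quotients of Shimura Curves with Odd Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura curves, Atkin-Lehner involutions, Shafarevich-Tate groups,
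Hamiltonian paths}
\subjclass{11G18, 11G20, 11R29, 14G35, 14H40}

\begin{abstract}
For every discriminant $D>1$, every level $N$ and every group $W$ of
Atkin-Lehner involutions we determine whether the jacobian of $X_0^D(N)/W$ is
even or odd in the sense of Poonen and Stoll. When $N=1$ and the primes of $D$
are $\equiv1\bmod4$, the answer is given by the parity of a number of
Hamiltonian paths. In level one, odd jacobians occur for a positive proportion
of the even discriminants and for almost none of the odd ones.
\end{abstract}
\maketitle

Let $Y$ be a curve of genus $g$ over a number field $K$. By Poonen and Stoll
\cite{PSt}, the $2$-primary part of the Shafarevich-Tate group of its jacobian,
taken modulo the divisible subgroup, has order a square or twice a square. The
jacobian is called even or odd accordingly. A place $v$ is \emph{deficient} if
$Y$ has no $K_v$-rational divisor of degree $g-1$, and the jacobian is odd
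exactly when the number of deficient places is odd \cite[Corollary 12]{PSt}.

Let $B/\Q$ be the indefinite quaternion algebra of discriminant $D>1$, let
$N\ge1$ be prime to $D$, and let $V=X_0^D(N)/\Q$ be the Shimura curve of an
Eichler order of level $N$. Jordan and Livn\'e \cite{JL} proved that $V/w_p$ has
odd jacobian when $N=1$, $D=pq$, $p\equiv5\bmod24$, $q\equiv5\bmod12$ and
$(p/q)=-1$. Baba \cite{Ba} found further odd quotients by a single involution.
For totally real fields see \cite{JLV}, and for function fields see \cite{Pa}.
Ogg \cite{O1,O2} determined the local points on the quotients by one involution.
For $N$ squarefree, Padurariu and Saia \cite{PaS} give an algorithm which tests
any given Atkin-Lehner quotient for $\Q_p$-points when $p\mid D$. Here we decide
the parity of all Atkin-Lehner quotients, with no hypothesis on $D$ or $N$, and
we show that the odd ones are common.

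Put $M=DN$. We identify the Atkin-Lehner group with the set $\cW$ of divisors
$m$ of $M$ prime to $M/m$, under $m*m'=mm'/(m,m')^2$. For $m>1$ the number of
fixed points of $w_m$ is \cite[p.~283 and Theorem 2]{O1}
\begin{equation}\label{fix}
e(m)=\sum_R h(R)\prod_{\ell\mid M/m}\nu_\ell(R).
\end{equation}
Here $R$ is $\Z[\sqrt{-m}]$, or $\Z[(1+\sqrt{-m})/2]$ if $m\equiv3\bmod4$, or
$\Z[\sqrt{-1}]$ if $m=2$. For odd $\ell$ the number $\nu_\ell(R)$ is
$1-(\operatorname{disc}R/\ell)$ if $\ell\mid D$ and
$1+(\operatorname{disc}R/\ell)$ if $\ell\mid N$. The values of $\nu_2(R)$ are as
follows, with $\Z[\sqrt{-m}]$ listed first.
$$
\begin{array}{c|cccc}
&2\mid D&2\,\|\,N&4\,\|\,N&8\mid N\\ \hline
m\equiv1\bmod4&1&1&0&0\\
m\equiv3\bmod8&0,\,2&2,\,0&2,\,0&0,\,0\\
m\equiv7\bmod8&0,\,0&2,\,2&4,\,2&6,\,2
\end{array}
$$
For a subgroup $W\subseteq\cW$ put
$$
\kappa(W)=\frac1{2|W|}\sum_{m\in\cW\setminus W}e(m).
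$$

For $D'\mid D$, call an integer \emph{$D'$-admissible} if it is a square modulo
$N$ and a nonsquare in $\Q_\ell$ for every prime $\ell\mid D'$. For a prime
$q\mid D$ let $\Bq$ be the definite algebra of discriminant $D/q$, and write
$B(\alpha,\beta)$ for the algebra generated by anticommuting square roots of
$\alpha$ and $\beta$. We define a set $\Sigma(W)$ of places dividing $D\infty$.
It contains $\infty$ if and only if no element of $W$ is $D$-admissible. It
contains a prime $q\mid D$ if and only if \emph{none} of the following holds.
\begin{enumerate}
\item[(a)] $q\in W$.
\item[(b)] There is an $m\in q*W$, prime to $q$, such that $-m$ is
$D/q$-admissible.
\item[(c)] $2\in q*W$, and $-1$ is $D/q$-admissible.
\item[(d)] There are multiples $m_1,m_2\in q*W$ of $q$, possibly equal, such that
\begin{equation}\label{four}
\parbox{0.78\textwidth}{$\Bq\cong B(-m_1,-m_2)$, and for each prime power
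$\ell^k\,\|\,N$ other than $2$ exactly one of $m_1$, $m_2$, $m_1*m_2$ is prime
to $\ell$, and its negative is a square modulo $\ell^k$.}
\end{equation}
\end{enumerate}

\begin{theorem}\label{main}
The number $\kappa(W)$ is an integer. The jacobian of $V/W$ over a number field
$K$ is odd if and only if $[K:\Q]$, $\kappa(W)$ and $\#\Sigma(W)$ are all odd. In
that case $W$ has index $2$ or $4$ in $\cW$, and index $2$ if $DN$ is odd.
\end{theorem}

From now on the base field is $\Q$. In level one, Theorem \ref{main} shows that a
quotient by one involution can be odd only if $D$ has two prime factors. The
theorem of Jordan and Livn\'e is contained in the two-vertex case of our next
result.

\begin{theorem}\label{ham}
Let $N=1$ and suppose that all primes dividing $D$ are $\equiv1\bmod4$. Form a
graph on these primes by joining $p$ and $p'$ when $(p/p')=-1$. The jacobian of
$V/W$ is odd if and only if $W=\langle w_p:p\ne q\rangle$ for some prime
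$q\mid D$, and an odd number of Hamiltonian paths begin at $q$ and end at a prime
$\equiv5\bmod8$.
\end{theorem}

By Dirichlet's theorem every graph with an even number of vertices occurs here.
In particular there are odd quotients with any even number of ramified primes.
Products of two primes have density zero, but larger groups $W$ give odd
jacobians for a set of discriminants of positive lower density.

\begin{theorem}\label{dens}
Let $N=1$.\\
{\rm 1.} There is a $c>0$ such that, for large $x$, at least $cx$ even
discriminants $D\le x$ have the following property: the jacobian of
$V/\langle w_p:p\ne2,q\rangle$ is odd for at least $c\log\log x$ odd primes
$q\mid D$.\\
{\rm 2.} The number of odd discriminants $D\le x$ for which some $V/W$ has odd
jacobian is $o(x)$.
\end{theorem}

One third of all discriminants are even. So among all discriminants, those with
an odd quotient have positive lower density and upper density at most $1/3$. We
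have not been able to decide whether their density is exactly $1/3$.

\section{Local divisors on Atkin-Lehner quotients}

The index of a curve over a field is the least positive degree of a rational
divisor. The proof of the next theorem follows the method of \cite{JL1},
\cite{O1,O2} and \cite{JL}, where $|W|\le2$.

\begin{theorem}\label{local}
The index of $V/W$ over $\Q_v$ is $2$ if $v\in\Sigma(W)$, and is $1$ for all
other places $v$.
\end{theorem}

We first list some finite subgroups of the uniformizing groups. Let $v$ be
$\infty$ or a prime $q\mid D$. If $v=\infty$, put $A=B$ and let $\cO\subset A$ be
an Eichler $\Z$-order of level $N$. If $v=q$, put $A=\Bq$ and let $\cO$ be an
Eichler $\Z[1/q]$-order of level $N$. Let $D'$ be the discriminant of $A$, and
let $\Gamma$ be the normalizer of $\cO$ in $A^\times/\Q^\times$.

For $\ell\nmid D$ the order $\cO_\ell$ corresponds to a segment of length
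$\val_\ell N$ in the tree of $\PGL_2(\Q_\ell)$. Define $\mu:\Gamma\to\cW$ as
follows. A prime $\ell\mid D$ divides $\mu(\gamma)$ if the reduced norm of
$\gamma$ has odd valuation at $\ell$, and a prime $\ell\mid N$ divides
$\mu(\gamma)$ if $\gamma$ reverses the segment. Then the reduced norm of $\gamma$
is $\pm\mu(\gamma)$ up to squares. Put $\Gamma_W=\mu^{-1}(W)$.

\begin{lemma}\label{finite}
{\rm 1.} Let $m\in\cW$, and put $c=m$ if $v=\infty$ and $c=-m$ if $v=q$. Then
$\Gamma$ contains an involution with $\mu=m$, represented by an element of
square $c$, if and only if $c$ is $D'$-admissible.\\
{\rm 2.} Let $v=q$. Then $\Gamma$ has an element of order $4$ if and only if
$2\in\cW$ and $-1$ is $D'$-admissible. Every such element has $\mu=2$.\\
{\rm 3.} Let $v=q$. Then $\Gamma$ contains two distinct commuting involutions
with images $m_1,m_2$ under $\mu$ if and only if \eqref{four} holds.
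\end{lemma}

\begin{pf}
By strong approximation $\mu$ is onto and all choices of $\cO$ are conjugate. So
a finite subgroup of $A^\times/\Q^\times$ is conjugate into $\Gamma$ as soon as
it stabilizes a segment of length $\val_\ell N$ for each $\ell\nmid D$, and $\mu$
can be read off from these segments. For $\ell\nmid M$ the condition is automatic
when the norms are $\ell$-adic units. For $\ell^k\,\|\,N$ write
$\cO_\ell=\sm{\Z_\ell}{\Z_\ell}{\ell^k\Z_\ell}{\Z_\ell}$. The upper left entry is
a ring homomorphism $\phi:\cO_\ell\to\Z/\ell^k$, and an element of unit norm
fixes the segment pointwise if and only if it lies in $\cO_\ell$.

1. An element $\alpha\in A$ of trace $0$ and square $c$ exists if and only if $c$
is a nonsquare at all primes of $D'$. Let $\ell^k\,\|\,N$. If $\ell\mid m$, then
$c\equiv0\bmod\ell^k$, and $\alpha$ is conjugate to $\sm01c0$, which reverses the
segment. If $\ell\nmid m$ and $\alpha\in\cO_\ell$, then $c\equiv\phi(\alpha)^2$.
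Conversely, if $c\equiv s^2\bmod\ell^k$, then $\alpha$ is conjugate to
$\sm{s}{1}{c-s^2}{-s}\in\cO_\ell$.

2. An element of order $4$ is represented by $1+i$ with $i^2=-1$. If it lies in
$\Gamma$, then its square $i$ has $\mu=1$. Hence $-1$ is admissible, and so
$4\nmid N$. For odd $\ell\mid N$ we have $1+i\in\cO_\ell^\times$. As the norm is
$2$, we get $\mu=2$. The converse follows as in 1, since an element of finite
order whose norm has odd valuation at $2$ reverses an edge of the $2$-adic tree.

3. Distinct commuting involutions are represented by anticommuting elements
$\alpha_1,\alpha_2$, which we scale to have squares $-m_1,-m_2$. So
$A\cong B(-m_1,-m_2)$ is necessary, and we assume it. Let $\alpha_3$ be a
rational multiple of $\alpha_1\alpha_2$ with square $-m_3$, where $m_3=m_1*m_2$.
For $\ell^k\,\|\,N$ we need a segment of length $k$ which $\alpha_s$ reverses if
$\ell\mid m_s$ and fixes otherwise. If $\ell^k=2$ there always is one, because a
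$2$-group acting on a trivalent tree stabilizes an edge.

Let $\ell^k>2$. The number of $m_s$ prime to $\ell$ is $1$ or $3$. If it is $3$
there is no such segment, as $\phi(\alpha_1)$ and $\phi(\alpha_2)$ would be
anticommuting units of $\Z/\ell^k$. Suppose, after renumbering, that only $m_3$
is prime to $\ell$. Applying $\phi$ shows that $-m_3$ must be a square modulo
$\ell^k$. If it is, we can solve $-m_3=s^2+m_1t^2$ in $\Z_\ell$: take $t=1$ if
$\ell^k=4$ and $m_3\equiv3\bmod8$, and $t=0$ otherwise. By the Skolem-Noether
theorem the pair $\alpha_1,\alpha_3$ is conjugate to the pair $\sm01{-m_1}0$,
$\sm st{m_1t}{-s}$, which acts on the standard segment as required.
\end{pf}

\noindent{\it Proof of Theorem \ref{local}:}\ Put $Y=V/W$.

Let $v=\ell\nmid D$ and $k=\val_\ell N\ge0$. The curve $X_0^D(N/\ell^k)$ has good
reduction at $\ell$, with finitely many supersingular points \cite{Bu}. For all
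large $r$ it therefore has a point with ordinary reduction over the unramified
extension of degree $r$. On the corresponding abelian surface, the
$\ell^k$-torsion in the kernel of reduction is a canonical
$\Gamma_0(\ell^k)$-structure. So the point lifts to $V$ over the same field, and
$V$ and $Y$ have index $1$.

Let $v=\infty$. Then $Y(\C)=\Gamma_W\backslash(\C\setminus\R)$, and complex
conjugation is induced by $z\mapsto\bar z$ \cite{Sh}. The equation
$\gamma z=\bar z$ has a solution exactly when $\gamma$ has trace $0$ and negative
norm. Now apply Lemma \ref{finite}(1).

Let $v=q\mid D$, and let $\Delta$ be the tree of $\PGL_2(\Q_q)$. By the theorem
of \v Cerednik and Drinfeld (\cite{Dr}, \cite{BC}; see also \cite[Sect.~4]{JL1}
and \cite{O2}), $Y_{\Q_q}$ is the unramified quadratic twist by $w_q$ of the
Mumford curve of $\Gamma_W$, on which $\gamma\in\Gamma$ acts as
$w_{\mu(\gamma)}$. By \cite[Sect.~3]{Kur} and \cite[Sect.~3]{JL1}, it has a
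regular model with reduced special fiber, whose dual graph is obtained from
$\Gamma_W\backslash\Delta$ as follows. One discards the edges reversed by
$\Gamma_W$, and subdivides each remaining edge into as many parts as the order of
its stabilizer in $\Gamma_W$. Frobenius acts on this graph as the involution
$w_q$.

All components are defined over $\F_{q^2}$, so by Hensel's lemma the index
divides $2$. For the same reason it is $1$ if $w_q$ fixes a component. If $w_q$
fixes no component, then a rational divisor has even degree, as one sees by
intersecting its closure with the pairs of conjugate components. Thus the index
is $1$ if and only if some $\gamma\in\Gamma$ with $\mu(\gamma)\in q*W$ does one
of the following:
\begin{enumerate}
\item[(i)] it fixes a vertex of $\Delta$;
\item[(ii)] it reverses an oriented edge whose stabilizer $H$ in $\Gamma_W$ has
even order.
\end{enumerate}
(Discarded edges need not be excluded from (ii): if an element of $\Gamma_W$ also
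reverses the edge, its product with $\gamma$ satisfies (i).)

Such a $\gamma$ has finite order. Replacing it by an odd power, we may assume
that its order is $1$, $2$ or $4$. By Lemma \ref{finite}, order $4$ gives (c),
and in case (i) orders $1$ and $2$ give (a) and (b). An involution $\gamma$ as in
(ii) permutes the involutions of $H$. These are odd in number, so $\gamma$
commutes with one of them, say $\gamma'$. Both $\gamma$ and $\gamma\gamma'$
reverse the edge, and they give (d).

Conversely, in cases (a) and (b), and in case (c) with $q$ odd, we get an element
of finite order whose norm has even valuation at $q$. It satisfies (i). In case
(c) with $q=2$, the element $1+i$ reverses an edge, which $i\in\Gamma_W$ fixes.
In case (d), $\alpha_1$ reverses a unique edge, which $\alpha_3\in\Gamma_W$
fixes.\hfill$\Box$

\section{Proof of Theorem \ref{main}}

Stabilizers of points of $V(\C)$ are cyclic, so no point is fixed by two
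nontrivial elements of $\cW$. Hence the fixed points of $w_m$ form
$$
e^*(m)=2e(m)/|\cW|
$$
orbits under $\cW$. Let $g$ and $g^*$ be the genera of $V/W$ and $V/\cW$, and put
$I=[\cW:W]$. The covering $V/W\to V/\cW$ has $I/2$ simple ramification points
over each orbit belonging to an $m\notin W$, and no others. The Riemann-Hurwitz
formula gives
\begin{equation}\label{RH}
g-1=I(g^*-1)+\kappa(W),\qquad \kappa(W)=\frac I4\sum_{m\notin W}e^*(m).
\end{equation}
In particular $\kappa(W)$ is an integer.

If $I=1$, then $\Sigma(W)$ is empty, since (a) holds and $M$ is $D$-admissible.
So there is no deficient place. If $I>1$, then $g-1\equiv\kappa(W)\bmod2$. By
Theorem \ref{local} there is no deficient place, over any $K$, when $\kappa(W)$
is even. When $\kappa(W)$ is odd, the deficient places of $\Q$ are those in
$\Sigma(W)$.

A deficient place $v$ stays deficient in a local extension of odd degree, by
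taking norms. It ceases to be deficient in one of even degree. This is clear for
$v=\infty$. For finite $v$ there is a $\Q_v$-rational divisor class of degree
$g-1$ \cite{Li}. Its obstruction in $\operatorname{Br}\Q_v$ is killed by the
index $2$, and so dies in the extension. The number of places of $K$ of odd
degree over $v$ is congruent to $[K:\Q]$ modulo $2$. The stated equivalence now
follows from the criterion of Poonen and Stoll.

By \eqref{RH}, $\kappa(W)$ is even if $I\ge8$. Suppose that $M$ is odd and that
$m>1$ has $s$ prime factors. By \eqref{fix}, $e^*(m)$ is $0$ or
$2^{1-s}\sum_Rh(R)$. If $m\equiv1\bmod4$, then $2^s\mid h(-4m)$ by genus theory.
If $m\equiv3\bmod4$, then $2^{s-1}\mid h(-m)$, and $h(-4m)$ is $h(-m)$ or
$3h(-m)$. Hence every $e^*(m)$ is even, and $\kappa(W)$ is even for $I=4$ as
well. This proves Theorem \ref{main}.

\section{Proof of Theorem \ref{ham}}

We first remove the class numbers from $\kappa(W)$. Assume that $M$ is
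squarefree, and let $P$ be the set of its odd prime factors. Write
$[c/i]\in\F_2$ for the additive Legendre symbol. For $i\ne j$ in $P$ put
$$
a_{ij}=[j/i],\qquad a_{ii}=0,\qquad y_i=[-1/i],\qquad z_i=[2/i],
$$
so that $a_{ij}+a_{ji}=y_iy_j$. Put $u_i=y_i$ if $i\mid D$, and $u_i=1+y_i$ if
$i\mid N$. For $S\subseteq P$ and $\alpha\in\F_2^P$ write
$\alpha(S)=\sum_{j\in S}\alpha_j$ and $a_i(S)=\sum_{j\in S}a_{ij}$, and let $m_S$
be the product of the primes in $S$. Let $\delta_q\in\F_2^P$ be the $q$-th basis
vector. The product
$$
G(S)=\prod_{i\in P\setminus S}\bigl(u_i+a_i(S)\bigr)
$$
is $1$ exactly when the factors at odd primes in \eqref{fix} are nonzero for
$m=m_S$.

For $r\in S$ let $\tau_r(S)$ be the sum, over the trees with vertex set $S$
directed towards the root $r$, of $\prod_{i\to j}a_{ij}$. For
$\alpha,\beta\in\F_2^P$ put
$$
\Pi(\alpha,\beta)=\sum_{(i_1,\dots,i_k)}\alpha_{i_1}\,a_{i_1i_2}\cdots
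a_{i_{k-1}i_k}\,\beta_{i_k}\prod_{j\notin\{i_1,\dots,i_k\}}u_j ,
$$
the sum being over all paths, that is, sequences of $k\ge1$ distinct elements of
$P$. The next lemma holds for any finite set $P$ and any $a_{ij},u_i\in\F_2$. It
resembles the formula of Bj\"orklund and Husfeldt \cite{BH} for the parity of the
number of Hamiltonian cycles.

\begin{lemma}\label{paths}
We have
\begin{align}
\sum_S\alpha(S)\,G(S)\sum_{r\in S}\beta_r\tau_r(S)&=\Pi(\alpha,\beta),\label{id1}\\
\sum_SG(S)\sum_{r\in S}\beta_r\tau_r(S)&=\sum_r\beta_r\prod_{j\ne r}u_j.\label{id2}
\end{align}
\end{lemma}

\begin{pf}
Expand $G(S)$. Each $i\notin S$ either contributes $u_i$ or is attached to the
tree on $S$ as a new leaf. So the terms are indexed by a rooted tree on some
$U\subseteq P$ together with an arbitrary set $\Lambda$ of its leaves, where
$S=U\setminus\Lambda$ and the root is not counted as a leaf. Apart from the
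factor $\alpha(S)$, the term does not depend on $\Lambda$. Summing over $\Lambda$
therefore leaves only the one-vertex trees in \eqref{id2}. In \eqref{id1}, the
sum $\sum_\Lambda\alpha(U\setminus\Lambda)$ is $0$ if there are two or more
leaves. Otherwise the tree is a path $(i_1,\dots,i_k)$, and the sum is
$\alpha_{i_1}$.
\end{pf}

\begin{proposition}\label{kappa}
Let $0\ne\chi\in\F_2^P$ and $W=\{m_S:\chi(S)=0\}$.\\
{\rm 1.} If $M$ is odd, then
$\kappa(W)\equiv\Pi(\chi,z)+\Pi(y,\chi)+\chi_3G(\{3\})\bmod2$. The last term is
omitted if $3\nmid M$.\\
{\rm 2.} If $D$ is even, then $\kappa(W)\equiv\Pi(\chi,z)\bmod2$.
\end{proposition}

\begin{pf}
Let $m=m_S>1$, and let $t$ be the number of primes ramified in $\Q(\sqrt{-m})$.
By R\'edei's theorem \cite{Re}, the class number divided by $2^{t-1}$ is odd if
and only if the matrix of additive Hilbert symbols $(j,-m)_i$, with $i,j$
ramified, has rank $t-1$. We express this by spanning trees, as in \cite{Fe}. The
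rows of the matrix add up to zero. Its submatrix $L$ on $S\times S$ has entries
$a_{ij}$ off the diagonal and $a_i(S)$ on it. By the matrix-tree theorem, every
cofactor in row $r$ of $L$ equals $\tau_r(S)$.

If $m\equiv3\bmod4$, then $L$ is the whole matrix, and all its cofactors are
equal. If $m\equiv1\bmod4$, we delete the row $i=2$, which leaves $L$ with the
extra column $z$. Hence, modulo $2$,
\begin{align*}
h(-m)/2^{|S|-1}&\equiv\tau_r(S)\quad\text{for every }r\in S&&(m\equiv3\bmod4),\\
h(-4m)/2^{|S|}&\equiv\textstyle\sum_{r\in S}z_r\tau_r(S)&&(m\equiv1\bmod4).
\end{align*}

Let $M$ be odd, so that $\kappa(W)=\sum_{\chi(S)=1}e^*(m_S)/2$. For
$m\equiv3\bmod4$, the sum $h(-4m)+h(-m)$ is $2h(-m)$ if $z(S)=0$ or $m=3$, and is
$4h(-m)$ otherwise. Since $y(S)=1$ exactly when $m\equiv3\bmod4$, we find for all
$m\ne3$ that
$$
\chi(S)\,\frac{e^*(m)}2\equiv G(S)\Bigl(\chi(S)\sum_{r\in S}z_r\tau_r(S)
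+y(S)\sum_{r\in S}\chi_r\tau_r(S)\Bigr).
$$
For $m=3$ the right side is $0$ and the left side is $\chi_3G(\{3\})$. Summing
over $S$ and using \eqref{id1} gives 1.

Let $D$ be even, so that $W$ has index $4$. By \eqref{RH} for the subgroup of odd
$m$, the sum of $e^*(m)$ over even $m$ is even. Hence
$\kappa(W)\equiv\sum_S\chi(S)e^*(m_S)$. If $G(S)=1$, then by \eqref{fix} the
number $e^*(m_S)$ is $h(-4m)/2^{|S|}$, $h(-m)/2^{|S|-1}$ or $0$, according as
$m\equiv1\bmod4$, $m\equiv3\bmod8$ or $m\equiv7\bmod8$. So in all cases
$e^*(m_S)\equiv G(S)\sum_rz_r\tau_r(S)$, and \eqref{id1} gives 2.
\end{pf}

For $P'\subseteq P$ and $c\in\F_2^{P'}$, call $T\subseteq P'$ \emph{$c$-good in
$P'$} if
$$
a_i(P'\setminus T)=c_i\qquad\text{for all }i\in T.
$$
With $\pi_i=c_i+a_i(P')$, the condition reads $a_i(T)=\pi_i$.

We now prove Theorem \ref{ham}. Here $y=u=0$, the matrix $(a_{ij})$ is symmetric,
and only Hamiltonian paths contribute to $\Pi$. By Theorem \ref{main} we may take
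$W$ as in Proposition \ref{kappa}, and we may assume that
$\kappa(W)\equiv\Pi(\chi,z)=1$. It then suffices to show that $\Sigma(W)=\{q\}$
if $\chi=\delta_q$, and that $\Sigma(W)$ is empty for all other $\chi$.

The number $m_S$ is $D$-admissible if and only if $G(S)=1$. If
$\infty\in\Sigma(W)$, then $\chi(S)G(S)=G(S)$ for all $S$, and Lemma \ref{paths}
gives $\Pi(\chi,z)=0$. So $\infty\notin\Sigma(W)$.

If $\chi_q=0$, then (a) holds at $q$. Let $\chi_q=1$. Then (a) and (c) fail. So
does (d), because $m_1\equiv m_2\equiv1\bmod4$ makes $B(-m_1,-m_2)$ ramify at
$2$. If $\chi=\delta_q$, then (b) fails too, and $q\in\Sigma(W)$.

Suppose finally that $\chi\ne\delta_q$ and that (b) fails. Take
$P'=P\setminus\{q\}$ and $c=1$, the constant vector. The failure of (b) means
that $\chi(P'\setminus T)=0$ for all good $T$. Thus $\chi(P')=0$, and $\chi$
vanishes on all good sets. A vertex with $\pi_i=0$ is a good set. So is an
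induced path with $\pi=1$ at its two ends and $\pi=0$ at its other vertices. It
follows that on each connected component $C$ of $P'$ we have $\chi=0$ or
$\chi=\pi$.

Counting edges twice gives $\pi(C)\equiv|C|\bmod2$, and also $\pi(T)=0$ for good
$T$. Since $P$ has a Hamiltonian path, $P'$ has at most two components. As $|P'|$
is odd, exactly one of them has odd size, and $\chi$ vanishes on it because
$\chi(P')=0$. So there is a second component $C$, of even size, and
$\chi=\delta_q+\pi|_C$. No Hamiltonian path begins at $q$, and one which begins
in $C$ runs through all of $C$ before it reaches $q$. Hence $\Pi(\chi,z)$ is a
multiple of $\Pi_C(\pi,\beta)$, where $\Pi_C$ is formed on the set $C$ and
$\beta_i=a_{iq}$. But $\pi(C\setminus T)=0$ for every good $T\subseteq C$, so
$\Pi_C(\pi,\beta)=0$ by \eqref{id1}. This contradiction proves Theorem \ref{ham}.

\section{Proof of Theorem \ref{dens}}

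Let $N=1$, $L=\log x$ and $Z=\exp(L^{1/200})$. Call a prime \emph{large} if it
exceeds $Z$, and \emph{small} otherwise. Choose $D\le x$ uniformly among the
discriminants of a given parity; there are $\gg x$ of them. Number the large
primes of $D$ at random as $p_1,\dots,p_b$. We record the small primes of $D$,
the number $b$, and the array of symbols $y_i,z_i,a_{ij}$, in which each large
prime is known only by its number.

In the \emph{model}, the small primes and $b$ keep their true distribution. Given
these, the following are independent uniform bits: $y_i$ and $z_i$ for each large
$i$, and one of $a_{ij},a_{ji}$ for each pair with a large member. The other
symbol of the pair is determined by $a_{ij}+a_{ji}=y_iy_j$. Equidistribution
results of the following kind are known from the work of Smith \cite{Sm}. We give
a short proof of the version we need.

\begin{lemma}\label{model}
The total variation distance between the true distribution and the model is
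$O(1/L)$.
\end{lemma}

\begin{pf}
Let $\sigma$ be the true distribution. Let $R_j$ be the operator which replaces
$y_j$, $z_j$ and all $a_{ji}$ by fresh uniform bits and adjusts the $a_{ij}$; it
does nothing if $j>b$. The model is $R_1R_2\cdots\sigma$. Each $R_j$ is a
contraction for the $\ell^1$ norm, so the distance is at most
$\sum_j\|\sigma-R_j\sigma\|$. Conditioning on $m=D/p_j$ and on the numbering of
its primes, and expanding in characters, we bound this sum by
$$
\ll\frac1x\sum_{m\le x/Z}\ \sum_{\eta,d}\
\Bigl|\sum_{Z<p\le x/m,\ p\nmid m}\Bigl(\frac{\eta d}p\Bigr)\Bigr|.
$$
Here $m$ is squarefree, $d$ runs over its odd positive divisors,
$\eta\in\{\pm1,\pm2\}$ and $\eta d\ne1$. Dropping the condition $p\nmid m$ costs
$O(L^2/Z)$. Write $m=kd$ and $t=x/k$. It suffices to show that
\begin{equation}\label{sum}
\sum_{d\le t/Z}\Bigl|\sum_{Z<p\le t/d}\Bigl(\frac{\eta d}p\Bigr)\Bigr|\ll tL^{-2}.
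\end{equation}

For $d\le L^{48}$ the inner sum is $\ll tL^{-3}/d$ by the Siegel-Walfisz theorem.
Divide the remaining $d$ into $O(L^4)$ intervals $(X,(1+L^{-3})X]$. Replacing the
limit $t/d$ by $Y=t/X$ changes each inner sum by $O(tL^{-3}/d)$. For coefficients
of absolute value at most $1$ supported on odd squarefree integers we have
\cite[Lemma 2]{FI}
$$
\sum_{d\le2X}\sum_{n\le Y}\alpha_d\beta_n\Bigl(\frac dn\Bigr)
\ll(XY^{5/6}+X^{5/6}Y)(\log3XY)^{7/6}.
$$
As $X\ge L^{48}$ and $Y\ge Z$, each interval contributes $O(tL^{-6})$. This
proves \eqref{sum}.
\end{pf}

From now on we work in the model. Put $n=|P|$, let $s=n-b$, and let $J$ be the
set of large $j$ with $y_j=1$. By the Tur\'an-Kubilius inequality and the law of
large numbers, the following hold with probability $1-o(1)$:
$$
n\ge\tfrac12\log\log x,\qquad s\le n/100,\qquad n/3\le|J|<b.
$$
We fix the small primes, $b$ and $y$ subject to these conditions. Below,
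$\rho<1$ denotes an absolute constant.

\begin{lemma}\label{span}
Let $P'$ be $P$ or $P$ minus one element, and let $c\in\F_2^{P'}$. With
probability $1-O(\rho^n)$, the $c$-good sets in $P'$ span $\F_2^{P'}$, and each
$i\in P'$ lies in good pairs $\{i,j\}$ and $\{i,j'\}$ with $z_j\ne z_{j'}$.
\end{lemma}

\begin{pf}
Fix $i$, and choose $j_0\ne i$ in $J\cap P'$. As $j$ runs over the other elements
of $J\cap P'$, the triples $(a_{ij},\pi_j,z_j)$ are independent and uniform.
Indeed, given all the remaining bits, each is an invertible affine function of
$(a_{ij},a_{jj_0},z_j)$. So with probability $1-O(n(7/8)^{n/3})$ all eight values
occur for every $i$.

For $j\in J$ the pair $\{i,j\}$ is good if and only if $a_{ij}=\pi_i$ and
$\pi_j=\pi_i+y_i$. This gives the second assertion. If $\pi_i=0$, then $\{i\}$ is
good. If $\pi_i=y_i=1$, then $i$ lies in a good pair $\{i,j\}$ with $\pi_j=0$.
Thus the span contains $\delta_j$ for all $j\in J\cap P'$. Every $i$ forms a good
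pair with such a $j$, so the span is everything.
\end{pf}

\begin{lemma}\label{three}
Let $c\in\F_2^P$. With probability $1-O(\rho^n)$, the set $P$ is a disjoint union
of three sets which are $c$-good in $P$.
\end{lemma}

\begin{pf}
The classes $T_1,T_2,T_3$ of a coloring $\xi:P\to\{1,2,3\}$ are good if and only
if
\begin{equation}\label{col}
\sum_{j:\ \xi_j\ne\xi_i}a_{ij}=c_i\qquad(i\in P).
\end{equation}
The sum of these equations is $\sum_{k<k'}y(T_k)y(T_{k'})=c(P)$, which involves
no random bit. It can always be satisfied by recoloring three given elements of
$J$. Let $\Xi$ be the set of colorings which satisfy it and use all three colors
on the large primes. Then $|\Xi|\ge3^{n-3}-3^{s+1}2^b\gg3^n$.

Call a linear combination of equations a \emph{relation} if it involves no random
bit. The coefficients $\lambda_i$ of a relation among the equations \eqref{col}
satisfy $\lambda_i=\lambda_j$ whenever $j$ is large and $\xi_i\ne\xi_j$. For
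$\xi\in\Xi$ this makes $\lambda$ constant, so \eqref{col} holds with probability
$2^{1-n}$. The number $X$ of $\xi\in\Xi$ satisfying \eqref{col} therefore has
mean $\gg(3/2)^n$.

Given $\xi,\xi'\in\Xi$, place $i$ in the cell $(\xi_i,\xi'_i)$ of a $3\times3$
grid, and let $K$ be the set of cells containing a large prime. A relation
$(\lambda,\lambda')$ among the two systems satisfies, for $j$ large,
$$
\lambda_i=\lambda_j,\qquad\lambda'_i=\lambda'_j,\qquad\text{or}\qquad
\lambda_i+\lambda'_i=\lambda_j+\lambda'_j,
$$
according as the cells of $i$ and $j$ differ in the first coordinate only, in the
second only, or in both. If $|K|=9$, then $\lambda$ and $\lambda'$ are constant,
and the events \eqref{col} for $\xi$ and $\xi'$ are independent.

Otherwise $3\le|K|\le8$, and we keep only the $2b$ equations with $i$ large. Give
a cell of $K$ weight $1/4$ if the other cells of $K$ differ from it in at least
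two of the three ways, and weight $1/2$ otherwise. Once a relation is known at
one large prime in each cell of $K$, the pair $(\lambda_i,\lambda_i')$ is
determined in cells of weight $1/4$, and has at most two possible values in the
others. So the probability that both systems hold is at most a constant times the
product of the weights of the cells of the large primes.

The total weight of $K$ is at most $2$. This is clear for $|K|\le4$. At most one
cell has weight $1/2$ if $|K|=5$, and none does if $|K|\ge6$. Summing over
$\xi,\xi'$ we get $\operatorname{Var}X\ll9^s2^b$. By Chebyshev's inequality the
probability that $X=0$ is $\ll4^s(8/9)^b\le(0.91)^n$.
\end{pf}

The last lemma is proved by exposing one prime at a time. This parallels the
row-by-row argument for permanents in \cite[Sect.~2]{HKS}, although here the new
variables enter quadratically. Put $c_0=\prod_{j\ge1}(1-(3/4)^j)^2>0$.

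\begin{lemma}\label{odd}
If $n$ is odd and $q\in P$, then $\Pi(\delta_q,z)=1$ with probability at least
$c_0/2$.
\end{lemma}

\begin{pf}
Choose a large $r\ne q$. The coefficient of the uniform bit $z_r$ in
$\Pi(\delta_q,z)$ is $\Pi(\delta_q,\delta_r)$. It suffices to show that this is
$1$ with probability at least $c_0$.

Let $U\subseteq P$ contain $q$ and $r$, and let $F$ be a set of edges of the
complete graph on $U$. Define $f_U(F)$ as a sum over the paths in $U$ from $q$ to
$r$ which traverse every edge of $F$, in either direction. The term of a path is
the product of the $a_{ij}$ over its steps $i\to j$ outside $F$, times the
product of the $u_j$ over the $j\in U$ which it omits. Call $U$ \emph{live} if
$f_U(F)=1$ for some $F$ with $|F|=|P\setminus U|$. Thus $P$ is live exactly when
$\Pi(\delta_q,\delta_r)=1$.

Start with a set $U$ of $(n+1)/2$ elements containing $q$, $r$ and the small
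primes. It is live: take for $F$ the edges of a path from $q$ to $r$ through all
of $U$. We add the other primes one at a time. Suppose that $U$ is live, put
$k=|P\setminus U|$, and let $v\notin U$. The bits $x_i=a_{vi}$, $i\in U$, are
uniform and independent of the symbols within $U$. Contracting two steps
$i\to v\to j$ to one step $i\to j$ shows that, for a set $F'$ of $k-1$ edges in
$U$,
$$
f_{U\cup\{v\}}(F')=\sum_{e=\{i,j\}\notin F'}f_U(F'\cup\{e\})\,x_ix_j
+(\text{terms of degree at most }1).
$$

Fix a graded monomial order. It orders the edges, by $\{i,j\}\mapsto x_ix_j$.
Among the $F$ with $|F|=k$ and $f_U(F)=1$, choose one for which the sum of the
ranks of the edges is greatest. For each $e=\{i,j\}\in F$, the polynomial
$f_{U\cup\{v\}}(F\setminus\{e\})$ then has leading monomial $x_ix_j$. The
functions on the common zero set of these $k$ polynomials in $\F_2^U$ are spanned
by the squarefree monomials divisible by none of the leading monomials. So the
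number of common zeros is at most the number of subsets of $U$ containing no edge
of $F$.

Since $F$ lies in a path, it contains $\lceil k/2\rceil$ disjoint edges. Hence
$U\cup\{v\}$ is live with conditional probability at least
$1-(3/4)^{\lceil k/2\rceil}$. The product of these bounds over $k$ is at least
$c_0$.
\end{pf}

We can now prove Theorem \ref{dens}. Apply Lemma \ref{span} to $P$ with $c=1$,
and to each $P\setminus\{q\}$ with $c=1+y$. Apply Lemma \ref{three} with
$c=1+y+\delta_q$ for each $q\in P$. With probability $1-o(1)$ all the conclusions
hold, and we assume this.

Given $q\in P$, let $T_1,T_2,T_3$ be the partition from Lemma \ref{three}, with
$q\in T_3$, and put $m_k=m_{P\setminus T_k}$. Then $m_1*m_2=m_3$. At $i\in T_k$
the additive Hilbert symbol of $B(-m_1,-m_2)$ is $[-m_k/i]=y_i+c_i$, which is $1$
exactly when $i\ne q$. This algebra is definite, so it agrees with $\Bq$ away
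from $2$, and hence at $2$ as well. Thus
\begin{equation}\label{triple}
\Bq\cong B(-m_1,-m_2)\quad\text{for some odd multiples $m_1,m_2\in\cW$ of $q$.}
\end{equation}

Let $D$ be even, so that $n$ is odd. For $q\in P$ put
$W=\langle w_p:p\ne2,q\rangle$. We claim that $\Sigma(W)=\{2\}$. The primes other
than $2$ and $q$ satisfy (a), and $q$ satisfies (d) by \eqref{triple}. There is a
$1$-good pair $T\ni q$ in $P$ with $z(P\setminus T)=1$. Then
$m_{P\setminus T}\equiv\pm3\bmod8$ is a $D$-admissible element of $W$, so
$\infty\notin\Sigma(W)$. At the prime $2$, conditions (a) and (b) fail because
all elements of $W$ are odd. Condition (c) fails because some $y_i$ is $0$.
Condition (d) fails because the elements of $2*W$ are prime to $q$, so that
$B(-m_1,-m_2)$ is split at $q$. This proves the claim.

By Theorem \ref{main} and Proposition \ref{kappa}(2), the jacobian of $V/W$ is
therefore odd if and only if $\Pi(\delta_q,z)=1$. By Lemma \ref{odd} the expected
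proportion of such $q\in P$ is at least $c_0/2$. So this proportion is at least
$c_0/4$ with probability at least $c_0/4$. Together with Lemma \ref{model}, this
proves part 1.

Let $D$ be odd. By Theorem \ref{main} it suffices to show that $\Sigma(W)$ is
empty for every $W=\{m_S:\chi(S)=0\}$ with $\chi\ne0$. The $1$-good sets in $P$
span and include the empty set, so one of them satisfies $\chi(T)=\chi(P)$. Then
$m_{P\setminus T}$ is a $D$-admissible element of $W$. Now let $q\in P$. If
$\chi_q=0$, then (a) holds. If $\chi=\delta_q$, then (d) holds by \eqref{triple}.
In the remaining case $\chi$ is nonzero on $P'=P\setminus\{q\}$, so some
$(1+y)$-good set $T$ in $P'$ has $\chi(P'\setminus T)=1$. Then
$m_{P'\setminus T}$ satisfies (b). This proves part 2.

As in \cite{JL}, only finitely many of the curves we have found are
hyperelliptic. Indeed, the gonality of $V$ is $\gg g(V)-1$ by \cite{Ab}, and that
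of $V/W$ is smaller by a factor of at most $|\cW|=M^{o(1)}$. Since
$g(V)=M^{1+o(1)}$, the gonality of $V/W$ tends to infinity with $M$.

\end{document}
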